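\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\J}{\overline{J}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\Dm}{\mathrm{D}^{-}_{\mathrm{coh}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
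\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}

\title{Abel maps for integral curves beyond planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang constructed semiorthogonal decompositions for derived enhancements of the Quot schemes of the dualizing sheaf on a family of integral curves. We show that these enhancements are always classical. The decompositions therefore hold for the ordinary Quot schemes, with no hypothesis on the singularities, and for perfect complexes they admit no refinement linear over the compactified Picard scheme.

We then prove that all their components are absolutely indecomposable when the curve lies locally on surfaces $\xi\eta=x^n$. This extends the locally planar case, due to Jiang and Lin, to all triple points and to space curve singularities of unbounded multiplicity. We also prove indecomposability for the compactified Jacobian of every integral curve with smooth branches, in any embedding dimension. The characteristic is arbitrary.
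\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\to S$ be a flat projective family of geometrically integral curves of arithmetic genus $g\ge1$ over a Noetherian scheme, with a section $o$ through its smooth locus. Write
\[
G=\Pic^0_{X/S},\qquad \J^d=\overline{\Pic}{}^d_{X/S},\qquad Q^d=\operatorname{Quot}^d_{\omega/X/S}.
\]
By duality, a point of $Q^d$ is a torsion-free sheaf $M$ of rank one and degree $d$, together with a nonzero section up to scaling. Forgetting the section gives the Abel map $A^d\colon Q^d\to\J^d$ of \cite{AK80}. If the fibers are Gorenstein, then $Q^d=\Hilb^d_{X/S}$.

The main theorem of \cite{J25} provides derived enhancements $\bQ^d$, quasi-smooth over $\J^d$, and semiorthogonal decompositions of their derived categories. It leaves two questions. First, $\bQ^d$ is identified with $Q^d$ only for locally planar curves, and is said in \cite[\S4.2.2]{J25} to be non-classical in general. Second, the decompositions are expected to be optimal for all integral curves. Jiang and Lin \cite{JL26} have proved this for locally planar curves.

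Our first result removes planarity from the first question. The duality $M\mapsto\mathcal{H}om(M,\omega)$ identifies $\J^{2g-2-d}$ with $\J^d$. For $T\to\J^d$, we write $Q^d_T$ and $Q^{2g-2-d}_T$ for the ordinary fiber products over $\J^d$.

\begin{theorem}[Theorem \ref{thm:classical} and Proposition \ref{prop:linear}]\label{thm:A}
The derived scheme $\bQ^d$ is classical for every $d$, and $A^d$ is a local complete intersection morphism. For $d\ge g-1$ and $\D\in\{\Dqc,\Dm,\Db,\Perf\}$, there is a semiorthogonal decomposition
\begin{equation}\label{eq:SOD}
\D(Q^d)=\left\langle \D(Q^{2g-2-d}),\ \text{$(d+1-g)$ copies of }\D(\J^d)\right\rangle .
\end{equation}
Moreover:
\begin{enumerate}
\item For every $G$-equivariant morphism $T\to\J^d$ of Noetherian schemes, \eqref{eq:SOD} holds with $Q^d_T$, $Q^{2g-2-d}_T$ and $T$ in place of $Q^d$, $Q^{2g-2-d}$ and $\J^d$.
\item If $S$ is connected and $\D=\Perf$, no component of \eqref{eq:SOD} has a nontrivial $\J^d$-linear semiorthogonal decomposition.
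\end{enumerate}
\end{theorem}

For the second question, let $X=C$ be a curve over an algebraically closed field $k$. We call $C$ \emph{$A$-planar} if each of its completed local rings is a quotient of
\[
k[[\xi,\eta,x]]/(\xi\eta-x^n)
\]
for some $n\ge1$, which may depend on the point.

\begin{theorem}[\S\ref{subsec:proofB}]\label{thm:B}
Let $C$ be $A$-planar. Then $\J^d$ is Gorenstein of dimension $g$, with trivial dualizing sheaf. The categories $\Perf$ and $\Db$ of $\J^d$ for all $d$, and of $Q^d$ for $0\le d\le g-1$, have no nontrivial semiorthogonal decomposition. Hence, for these categories, \eqref{eq:SOD} cannot be refined.
\end{theorem}

The hypothesis covers the following singularities, in any combination:
\begin{enumerate}
\item \emph{Planar singularities} ($n=1$). This case is the theorem of \cite{JL26}.
\item \emph{All triple points} (Example \ref{eg:triple}), such as $k[[t^3,t^4,t^5]]$ and the three coordinate axes. The non-planar ones are not Gorenstein.
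\item \emph{All reduced curves on a quadric cone} ($n=2$). These have unbounded multiplicity. They include non-planar complete intersections, for which the theorem concerns Hilbert schemes.
\end{enumerate}

For the components $\D(\J^d)$, a different argument allows any embedding dimension.

\begin{theorem}[\S\ref{subsec:proofC}]\label{thm:C}
If every analytic branch of $C$ is smooth, then $\Perf(\J^d)$ and $\Db(\J^d)$ have no nontrivial semiorthogonal decomposition.
\end{theorem}

We do not prove absolute indecomposability for arbitrary singularities. In that generality we obtain only Theorem \ref{thm:A}(2). The proof of Theorem \ref{thm:B} needs $Q^d$ to be Gorenstein. This fails already for the four coordinate axes in $\mathbb A^4$, where $Q^1=\mathbb P(\omega)$ has components of dimensions one and two.

\subsection{Lattices and projection kernels}
For Theorem \ref{thm:B}, we describe a sheaf near a singular point by the matrix of $\xi$ over $k[[x]]$. The image of this matrix is a point of a Schubert variety in the affine Grassmannian. Up to smooth factors, this variety describes the singularities of the compactified Jacobian of a suitable smoothing of $C$. The triviality of the dualizing sheaf follows, and Theorem \ref{thm:A} then computes the dualizing sheaf of $Q^d$.

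The proof of Theorem \ref{thm:C} uses no dualizing sheaf. We attach a real number to certain points in the support of the kernel of a semiorthogonal projection. A torus action shows that composing the kernel with itself doubles the largest such number. Since the kernel is idempotent, that number cannot be positive.

\subsection{Related works}
For smooth curves, \eqref{eq:SOD} is due to Toda \cite{Tod}, and its optimality to Lin \cite{Lin}. Jiang and Zong \cite{JZ26} extend the Grassmannian version of \eqref{eq:SOD} to arbitrary characteristic, for derived schemes.

Esteves, Gagn\'e and Kleiman proved that the classical map $Q^d\times_SG\to\J^d$ is smooth \cite[Theorem 2.4]{EGK}. This is the idea behind Section \ref{sec:classical}. What we add is that the derived map is also smooth.

Section \ref{sec:supports} adapts the method of Kawatani--Okawa \cite{KO} and its refinements \cite{Lin,Spe,Oka,JL26} to reducible and non-reduced schemes. Proving triviality of $\omega_{\J}$ in a smoothing family follows the planar case \cite{Ari,MRV}. The lattice spaces in Section \ref{sec:typeA} are of the kind introduced by Kottwitz and Viehmann \cite{KV}. Our dimension estimate follows the strategy of \cite{AIK}, and uses the relation between Kleinian singularities and equivariant Hilbert schemes studied in \cite{CGGS}.

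\subsection{Notations and conventions}
Functors between derived categories are derived, and projectivizations parametrize quotients. In a decomposition $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$. The field $k$ is algebraically closed.

We write $\sJ$ for the universal sheaf on $X\times_S\J^d$, rigidified along $o$, and $f$ for any base change of $X\to S$. We use the following two results throughout.
\begin{itemize}
\item \textbf{Derived Abel maps} \cite[Theorem 4.2 and \S4.2.1]{J25}. The scheme $\bQ^d$ is the derived projectivization of $(f_*\sJ)^\vee$ over $\J^d$, and its classical truncation is $Q^d$. For $d\ge g-1$ and any $T\to\J^d$, the derived fiber products have a $T$-linear decomposition
\begin{equation}\label{eq:Jiang}
\D(\bQ^d_T)=\left\langle\D(\bQ^{2g-2-d}_T),\ \text{$(d+1-g)$ copies of }\D(T)\right\rangle.
\end{equation}
\item \textbf{From $\Perf$ to $\Db$} \cite[Corollary 6.6]{KS}. For a projective scheme $Y$ over a perfect field, $\Perf(Y)$ is indecomposable if and only if $\Db(Y)$ is.
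\end{itemize}

\section{Classicality of derived Abel maps}\label{sec:classical}

\subsection{A smoothness criterion}
Let $B$ be a Noetherian $S$-scheme, $H\to B$ a smooth morphism, and $\mathscr F$ an $H$-flat coherent sheaf on $X_H$. Let $\mathbf Z\to H$ be the derived projectivization of $(f_*\mathscr F)^\vee$. A geometric point $z$ of $\mathbf Z$ consists of a point $h$ of $H$, lying over some point $b$ of $B$, and a nonzero section $s$ of $F=\mathscr F_h$ up to scaling.

\begin{lemma}\label{lem:smooth}
Suppose that the composite of the Kodaira--Spencer map with pullback along $s$,
\[
T_hH_b\longrightarrow\Ext^1(F,F)\longrightarrow H^1(F),
\]
is surjective. Then, near $z$, the derived scheme $\mathbf Z$ is classical and smooth over $B$.
\end{lemma}

\begin{proof}
Near $h$, represent $f_*\mathscr F$ by a complex $\psi\colon\sO^{p}\to\sO^{q}$. Then $\mathbf Z$ is the derived zero locus of the induced map $\sO(-1)\to\sO^q$ on $H\times\mathbb P^{p-1}$.

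Consider the differential of these $q$ equations at $z$, relative to $B$. On the tangent space of $\mathbb P^{p-1}$ it is induced by $\psi(h)$, so it has cokernel $H^1(F)$. The induced map from $T_hH_b$ to this cokernel is the obstruction to extending $s$ to first order. Up to sign, this is the displayed composite. Thus the differential is surjective. By the Jacobian criterion, the equations form a regular sequence and define a scheme smooth over $B$.
\end{proof}

\subsection{Quot schemes}

\begin{theorem}\label{thm:classical}
Let $T\to\J^d$ be a $G$-equivariant morphism of Noetherian $S$-schemes. Then $\bQ^d_T$ and $\bQ^{2g-2-d}_T$ are classical, and the map $Q^d_T\times_SG\to T$ given by the action is smooth.
\end{theorem}

\begin{proof}
Let $\mathscr L$ be the universal line bundle on $X\times_SG$. Apply Lemma \ref{lem:smooth} to $B=T$, $H=T\times_SG$ and $\mathscr F=\sJ_T\otimes\mathscr L^{-1}$. Up to sign, the composite in the lemma is
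\[
H^1(s)\colon H^1(\sO)\to H^1(F).
\]
The curve is integral and $F$ is torsion-free of rank one, so the cokernel of $s$ has finite support. Hence $H^1(s)$ is surjective, and $\mathbf Z$ is classical and smooth over $T$.

The automorphism $(t,L)\mapsto(L\cdot t,L)$ of $H$ pulls $\mathscr F$ back to $\sJ_T$, up to a line bundle from $H$. It therefore identifies $\bQ^d_T\times_SG$ with $\mathbf Z$. As $G\to S$ is faithfully flat, $\bQ^d_T$ is classical.

Finally, the composite $T\to\J^d\simeq\J^{2g-2-d}$ is equivariant for the inverse action on $T$. So the same argument applies to $\bQ^{2g-2-d}_T$.
\end{proof}

A quasi-smooth morphism between classical Noetherian schemes is a local complete intersection. Together with \eqref{eq:Jiang}, this proves Theorem \ref{thm:A} except for part (2).

\begin{example}
Let $S=\Spec k$. By the smoothness assertion, $Q^d_T$ is reduced, normal or smooth whenever $T$ is. Taking $T=\J^d_{\mathrm{red}}$ shows that \eqref{eq:SOD} remains true when all three schemes are given their reduced structures.

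If $C$ is Gorenstein and $T$ is the closure of $\Pic^d_C$, then $Q^d_T$ and $Q^{2g-2-d}_T$ are the closures of the loci of Cartier divisors in the Hilbert schemes. So \eqref{eq:SOD} also holds for the principal components.
\end{example}

\subsection{Pairs of higher rank}
Let $\mathscr M$ be the classical stack of torsion-free sheaves of rank $\rho$ and fixed degree on the fibers of $X/S$. The decomposition of \cite[Corollary 4.10(2)]{J25} concerns the derived stacks $\mathbf{Pair}$ and $\mathbf{Pair}^\omega$ over $\mathscr M$. They parametrize nonzero maps $\sO\to F$ and $F\to\omega$ up to scaling.

\begin{proposition}
The stacks $\mathbf{Pair}$ and $\mathbf{Pair}^\omega$ are classical.
\end{proposition}

\begin{proof}
By duality it suffices to treat $\mathbf{Pair}$. Fix a geometric point $(F,s)$, and choose $m\ge1$ with $H^1(\mathcal End(F)(mo))=0$. Consider the stack of inclusions $F'\subset F''(mo)$, with $F',F''\in\mathscr M$ and cokernel supported in the smooth locus. Both projections to $\mathscr M$ are smooth, being relative Quot schemes of finite quotients of vector bundles on smooth curves.

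Let $H$ be the pullback of this stack to a smooth chart $B\to\mathscr M$ along the projection $F''$. Let $\mathscr F$ be the family $F'$. At the point $F\subset F(mo)$, the Kodaira--Spencer map is the coboundary
\[
\Hom(F,F(mo)/F)\to H^1(\mathcal End\,F)\subset\Ext^1(F,F).
\]
Its image is $H^1(\mathcal End\,F)$, by the choice of $m$. Evaluation at $s$ is a generically surjective map $\mathcal End\,F\to F$, so it is surjective on $H^1$. By Lemma \ref{lem:smooth}, a smooth cover of $\mathbf{Pair}$ is classical at a point over $(F,s)$.
\end{proof}

\section{Supports of semiorthogonal components}\label{sec:supports}

\subsection{A criterion for indecomposability}
Let $Y$ be a Noetherian scheme and $\Perf(Y)=\langle\cA,\cB\rangle$. The two components of a classical generator of $\Perf(Y)$ generate $\cA$ and $\cB$. Hence the unions $\Supp\cA$ and $\Supp\cB$ of the supports of their objects are closed, and they cover $Y$. Put
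\[
W=\Supp\cA\cap\Supp\cB .
\]
If $Y$ is connected and $W=\emptyset$, the decomposition is trivial.

For a closed point $y$, let $\kappa_y$ be a Koszul complex on generators of the ideal of $y$ in an affine neighborhood, extended by zero. Let $b_y\to\kappa_y\to a_y$ be its decomposition triangle.

\begin{lemma}\label{lem:isolated}
If $b_y$ vanishes on a punctured neighborhood of $y$, then $y\notin W$.
\end{lemma}

\begin{proof}
The object $a_y$ vanishes on the same punctured neighborhood. So $a_y$ and $b_y$ have direct summands $a'\in\cA$ and $b'\in\cB$ which are supported at $y$ and agree with them near $y$. The complex $b'^\vee\otimes a'$ is supported at $y$ and has no cohomology, so it is zero. Hence $a'=0$ or $b'=0$, that is, $\kappa_y\in\cB$ or $\kappa_y\in\cA$. Every object of the other component is orthogonal to $\kappa_y$ on one side, and therefore vanishes at $y$.
\end{proof}

\begin{lemma}\label{lem:criterion}
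Let $Y$ be connected. Suppose that each closed point $y$ has a neighborhood $U$ and a line bundle $\mathscr N$ on $U$ such that $\mathscr N$ has a section not vanishing at $y$, and
\[
\Hom_U(a,b\otimes\mathscr N)=0\qquad\text{for all }a\in\cA,\ b\in\cB.
\]
Then the decomposition is trivial.
\end{lemma}

\begin{proof}
The product of the section with the connecting map $a_y\to b_y[1]$ is zero on $U$. So the connecting map vanishes near $y$, and there $b_y$ is a summand of $\kappa_y$. By Lemma \ref{lem:isolated}, $W$ has no closed point.
\end{proof}

The next lemma is the rigidity principle of \cite{KO}.

\begin{lemma}\label{lem:rigid}
Let $Y$ be projective over $k$, and let $\Gamma$ be a smooth connected algebraic group. For $\gamma\in\Gamma(k)$, let $\Psi_\gamma$ be the autoequivalence defined either by an action of $\Gamma$ on $Y$, or by tensoring with a family of line bundles that is multiplicative in $\gamma$. Then every $\Psi_\gamma$ preserves $\cA$ and $\cB$.
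\end{lemma}

\begin{proof}
Let $a,b$ generate $\cA,\cB$. The functor $\Psi_\gamma$ maps both components into themselves exactly when $\Hom^*(b,\Psi_\gamma a)=\Hom^*(\Psi_\gamma b,a)=0$. By semicontinuity, this defines an open subset $U\subset\Gamma(k)$. It contains $1$ and is closed under products. Since $\Gamma$ is irreducible, $U\cdot U=\Gamma(k)$.
\end{proof}

\subsection{Application to Abel maps}

\begin{lemma}\label{lem:connected}
If $S$ is connected, then $\J^d$ is connected for all $d$, and $Q^d$ is connected for $d\ge0$.
\end{lemma}

\begin{proof}
By properness we may assume $S=\Spec k$. Let $\mathscr I\subset\omega$ be the universal subsheaf on $Q^d\times C$. The scheme $\mathbb P(\mathscr I)$ is proper over $Q^d\times C$, and its fibers are nonempty projective spaces. It parametrizes subsheaves of colength one in the fibers of $\mathscr I$, so it surjects onto $Q^{d+1}$. Since $Q^0$ is a point, every $Q^d$ is connected by induction. The schemes $\J^d$ are all isomorphic, and $A^d$ is surjective for $d\ge g$.
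\end{proof}

Put $\Theta=\det(f_*\sJ)^{-1}$. By Theorem \ref{thm:classical}, a two-term complex of vector bundles representing $f_*\sJ$ exhibits $Q^d$ as the zero locus of a regular section on a projective bundle. Adjunction gives the relative dualizing line bundle:
\begin{equation}\label{eq:canonical}
\omega_{Q^d/\J^d}\simeq (A^d)^*\Theta\otimes\sO(g-1-d).
\end{equation}

\begin{proposition}\label{prop:linear}
Let $S$ be connected. The categories $\Perf(\J^d)$ for all $d$, and $\Perf(Q^d)$ for $0\le d\le g-1$, have no nontrivial $\J^d$-linear semiorthogonal decomposition.
\end{proposition}

\begin{proof}
Let $\pi$ be the identity of $\J^d$ or the map $A^d$, and let $\langle\cA,\cB\rangle$ be a linear decomposition on its source. Linearity gives $\pi_*(b^\vee\otimes a)=0$. Grothendieck duality then gives $\pi_*(a^\vee\otimes b\otimes\omega_\pi)=0$. By \eqref{eq:canonical}, $\omega_\pi$ is globally generated over each affine open subset of $\J^d$. Apply Lemmas \ref{lem:criterion} and \ref{lem:connected}.
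\end{proof}

This completes the proof of Theorem \ref{thm:A}. From now on $S=\Spec k$ and $X=C$.

For a divisor $D=\sum n_qq$ on the smooth locus $C^{\mathrm{sm}}$, put
\[
\sP_D=\bigotimes_q\big(\sJ|_{q\times\J^d}\big)^{\otimes n_q}\simeq\det f_*(\sJ(D))\otimes\Theta .
\]
Since $\sP_o$ is trivial, $\sP_D$ depends only on the class of $D-(\deg D)o$ in $G(k)$. The first expression shows that it is multiplicative in this class. The second shows that it belongs to an algebraic family over $G$. Thus Lemma \ref{lem:rigid} applies to the bundles $\sP_D$ and to their pullbacks to $Q^d$.

Given \eqref{eq:canonical}, the following argument is that of \cite{Lin,JL26}.

\begin{proposition}\label{prop:CY}
Suppose that $\J^d$ is Gorenstein with trivial dualizing sheaf. Then $\Perf(\J^d)$ is indecomposable, and so is $\Perf(Q^d)$ if $0\le d\le g-1$.
\end{proposition}

\begin{proof}
For $\J^d$, use Serre duality and Lemma \ref{lem:criterion} with $\mathscr N=\sO$.

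The scheme $Q^d$ is Gorenstein, with dualizing sheaf \eqref{eq:canonical}. By Serre duality and Lemma \ref{lem:rigid}, each bundle $\mathscr N=\omega_{Q^d}\otimes\sP_D$ satisfies the vanishing in Lemma \ref{lem:criterion} on $U=Q^d$. It remains to find sections.

Fix $(M,s)\in Q^d$ and put $e=g-1-d\ge0$. There is a divisor $D$ of degree $e$ on $C^{\mathrm{sm}}$ with $H^*(M(D))=0$. Indeed, first twist $M$ by a large multiple of $o$ to kill $H^1$, and then subtract general points until $H^0$ vanishes. The theta section of
\[
\det f_*(\sJ(D))^{-1}=\Theta\otimes\sP_{-D}
\]
does not vanish at $M$. Next choose $q\in C^{\mathrm{sm}}$ with $s(q)\ne0$. Evaluating the universal section at $q$ gives a section of $\sO(1)\otimes\sP_q$ that does not vanish at $(M,s)$. Multiplying its $e$th power by the theta section gives the required section of $\omega_{Q^d}\otimes\sP_{eq-D}$.
\end{proof}

\section{Curves on surfaces of type $A$}\label{sec:typeA}

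In this section we verify the hypothesis of Proposition \ref{prop:CY} for $A$-planar curves.

\begin{example}\label{eg:triple}
Let $R$ be the completed local ring of a non-planar triple point, and let $x$ generate a minimal reduction of its maximal ideal $\mathfrak m$. Then $R$ is free of rank three over $k[[x]]$, and the maximal ideal of $R/xR$ has square zero. Choose a general basis $1,\xi,\eta$ with $\xi,\eta\in\mathfrak m$. After translating $\xi$ and $\eta$ by elements of $xk[[x]]$, we have $\xi\eta\in k[[x]]$.

Associativity shows that $\xi\eta$ is the product of the $\eta$-coefficient of $\xi^2$ and the $\xi$-coefficient of $\eta^2$. Both are nonzero, because a general element generates $R[1/x]$ over $k((x))$. Rescaling $\eta$ by a unit gives $\xi\eta=x^n$.
\end{example}

\subsection{A local smoothing}\label{subsec:local}
Grade $\Lambda=k[[u,v]]$ by $\mathbb Z/n$, with $\deg u=1$ and $\deg v=-1$. Then
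\[
\Lambda_0=k[[\xi,\eta,x]]/(\xi\eta-x^n),\qquad \xi=u^n,\quad\eta=v^n,\quad x=uv.
\]
Let $R$ be the completed local ring of $C$ at a singular point, presented as a quotient of $\Lambda_0$. Replace $u,v$ by $u+v^{nl-1}$ and $v+u^{nl-1}$ with $l$ large. We may then assume that $x$ vanishes on no branch of $R$.

Now $R$ is free over $k[[x]]$, of some rank $r\ge2$, and
\[
K:=R[1/x]=k((x))[\xi]/(\chi_0),
\]
where $\chi_0$ is the characteristic polynomial of $\xi$ on $R$. Let $N$ be the $x$-adic order of $\chi_0(0)$. Since $\xi$ and $\eta$ are nonunits, $0<N<nr$. Write
\[
N=nb-j\quad(0\le j<n),\qquad a=r-b,\qquad m_i=\max\{0,\,N-n(r-i)\}.
\]
The elementary divisors of $\xi$ on $R$ have orders at most $n$, and these orders sum to $N$. Hence the $i\times i$ minors of $\xi$ are divisible by $x^{m_i}$.

Let $A$ be a complete Noetherian local $k$-algebra with residue field $k$. Call a polynomial
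\[
\chi=\sum_{i=0}^rc_i\,\xi^{r-i}\in A[[x]][\xi],\qquad c_0=1,
\]
\emph{admissible} if it reduces to $\chi_0$ and $x^{m_i}$ divides $c_i$ for all $i$. We have just seen that $\chi_0$ is admissible. For admissible $\chi$, set
\begin{equation}\label{eq:F}
F_\chi=u^{-N}\chi(u^n)=\sum_{i=0}^{a}c_i\,u^{j+n(a-i)}+\sum_{l=1}^{b}\frac{c_{a+l}}{x^{nl-j}}\,v^{nl-j}.
\end{equation}
This is an element of degree $j$ in $A[[u,v]]$. Let $R_\chi$ be the degree zero part of $A[[u,v]]/(F_\chi)$.

\begin{lemma}\label{lem:Rchi}
The algebra $R_\chi$ is a flat deformation of $R$ over $A$. It is free of rank $r$ over $A[[x]]$, and $R_\chi[1/x]=A((x))[\xi]/(\chi)$.
\end{lemma}

\begin{proof}
The terms $i=0$ and $l=b$ of \eqref{eq:F} show that $F_{\chi_0}$ is divisible by neither $v$ nor $u$. So $A[[u,v]]/(F_\chi)$ is finite free over $A[[x]]$, and so is its summand $R_\chi$.

We have $\chi(\xi)=u^NF_\chi$, and for $w$ of degree $-j$ we have
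\begin{equation}\label{eq:saturation}
\xi^b\cdot wF_\chi=(u^jw)\,\chi(\xi).
\end{equation}
The first identity shows that $R_\chi[1/x]$ is a quotient of $A((x))[\xi]/(\chi)$, which is free of rank $r$. Since $\xi$ is a nonzerodivisor in $R$, the second shows that $R_{\chi_0}$ surjects onto $R$, which has rank $r$. Both surjections are therefore isomorphisms.
\end{proof}

We next choose a finite-dimensional family of admissible polynomials. Let
\[
\delta\colon\End_{k((x))}(K)\to k((x))[\xi]_{<r}
\]
be the derivative at $Y=0$ of the characteristic polynomial of $\xi\circ(1+Y)$. It is surjective, since multiplication by $\xi$ is invertible and has a cyclic vector.

Let $\widetilde R$ be the normalization of $R$, and choose $c$ with $x^c\widetilde R\subset R$. Every torsion-free $R$-module $M$ of rank one is isomorphic to a module lying between $R$ and $\widetilde R$. For such a module, $\End_{k[[x]]}(M)$ contains $x^c\End_{k[[x]]}(\widetilde R)$. We can therefore fix $m>N+1$ such that
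\begin{equation}\label{eq:m}
\delta\big(\End_{k[[x]]}(M)\big)\supset x^mk[[x]][\xi]_{<r}\qquad\text{for all }M.
\end{equation}
Let $B=\Spec k[[t_{il}]]$, with $1\le i\le r$ and $m_i\le l<m$. It carries the admissible polynomial
\[
\chi=\chi_0+\sum t_{il}\,x^l\xi^{r-i}.
\]
For Artinian $A$, we identify the local $A$-points of $B$ with the corresponding polynomials, and denote this set by $B(A)$.

The singular and non-planar loci in the fibers of $\Spec R_\chi\to B$ are defined by Fitting ideals of the module of continuous relative differentials. They are finite over $B$, since $R$ has an isolated singularity.

\begin{lemma}\label{lem:codim}
The image in $B$ of the singular locus has codimension at least one. The image of the non-planar locus has codimension at least two.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the values at $x=0$ of $c_a$ and $c_{a+1}/x^{n-j}$. Each is a unit or one of the coordinates $t_{il}$, and they are not the same coordinate.

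Consider first the vertex $\xi=\eta=x=0$. If $j\neq0$, the curve has equations $u^{n-j}F_\chi$ and $v^jF_\chi$. Modulo $x$, their linear terms are $\alpha\xi$ and $\beta\eta$. If $j=0$, its equation $F_\chi$ has constant term $\alpha$ and $\eta$-coefficient $\beta$. In both cases, the vertex can be a singular point of the curve only if $\alpha\beta=0$, and a non-planar point only if $\alpha=\beta=0$. The surface is smooth away from the vertex, so the second assertion follows.

Now consider the other points of $\{x=0\}$. They lie on the $\xi$-axis or the $\eta$-axis. By \eqref{eq:F}, the equation of the curve restricts on each axis to a polynomial whose coefficients, apart from $c_0$, vary independently. Over the generic point of $B$ it has no multiple root, so the curve is smooth at these points.

On $\{x\ne0\}$, the singular locus is given by $\chi=\partial_x\chi=\partial_\xi\chi=0$. Our family contains the directions $x^N$, $x^{N+1}$ and $x^N\xi$, whose first-order jets are independent there. So this locus has codimension three in $\Spec\Lambda_0[[t_{il}]]$, which has dimension $\dim B+2$. Its closure is finite over $B$, and hence does not dominate $B$.
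\end{proof}

\subsection{The dimension bound}

\begin{lemma}\label{lem:dim}
If $C$ is $A$-planar, then $\dim\J^d\le g$.
\end{lemma}

\begin{proof}
For large $d$, the map $A^d$ is a $\mathbb P^{d-g}$-bundle. So it suffices to show that $\dim Q^d\le d$. Stratify $Q^d$ by the lengths of the quotient at the singular points. We must then show that the quotients of $\omega_R$ of length $e$ form a scheme of dimension at most $e$.

By Lemma \ref{lem:Rchi}, the ideal of $R$ in $\Lambda_0$ is isomorphic to $\Lambda_{-j}$. Hence $\omega_R=\Ext^1_{\Lambda_0}(R,\Lambda_0)$ is a quotient of $\Hom(\Lambda_{-j},\Lambda_0)=\Lambda_j$. A submodule of colength $e$ in $\Lambda_j$ is the degree $j$ part of the graded ideal $I\subset\Lambda$ that it generates, and the colength of $I$ is bounded in terms of $e$. It is therefore enough to bound the dimension of the projective scheme $Z$ of graded ideals with fixed $e_i=\dim(\Lambda/I)_i$, where $e_j=e$.

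The scheme $Z$ lies in the smooth scheme $\Hilb(\mathbb A^2)^{\mu_n}$, on which $\mathbb G_m^2$ acts with isolated fixed points. At a monomial ideal, the tangent space of $\Hilb(\mathbb A^2)$ has character
\[
V+t_1t_2V^*-(1-t_1)(1-t_2)VV^*=\sum_{\square}\big(t_1^{\ell(\square)+1}t_2^{-a(\square)}+t_1^{-\ell(\square)}t_2^{a(\square)+1}\big).
\]
Here $V$ is the character of $\Lambda/I$, and $a(\square)$ and $\ell(\square)$ are the arm and leg lengths in its Young diagram; see \cite[Chapter 5]{Nak}. The left side shows that the $\mu_n$-invariant part has dimension
\[
2e_0-\sum_{i\in\mathbb Z/n}(e_i-e_{i+1})^2.
\]
The right side shows that the weights of this part come in pairs with product $t_1t_2$. For a generic cocharacter positive on $t_1t_2$, at most half of them are negative. As $Z$ is projective and invariant, it is covered by the corresponding Bia{\l}ynicki-Birula cells. Therefore
\[
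\dim Z\le e_0-\tfrac12\sum_{i\in\mathbb Z/n}|e_i-e_{i+1}|\le e_0-|e_0-e_j|\le e_j .\qedhere
\]
\end{proof}

\subsection{Modules and lattices}
Let $\Gr$ be the scheme of $k[x]$-module quotients of $(k[x]/x^n)^r$ of rank $N$ on which $x$ has characteristic polynomial $t^N$. Choosing a basis of the quotient gives a $\mathrm{GL}_N$-torsor over $\Gr$. This torsor is open in $\mathcal N\times\Mat_{N\times r}$, where
\[
\mathcal N=\{Z\in\Mat_{N\times N}\mid Z^n=0,\ \det(t-Z)=t^N\}.
\]
The scheme $\mathcal N$ is reduced. This was conjectured by Pappas and Rapoport \cite{PR}, and proved by Weyman \cite{Wey} in characteristic zero and by Muthiah, Weekes and Yacobi \cite{MWY} in general. Thus $\mathcal N$ is the closure of a nilpotent orbit, and such closures are Cohen--Macaulay \cite{MvdK}. It follows that $\Gr$ is reduced and Cohen--Macaulay.

For Artinian $A$, the points of $\Gr(A)$ are the lattices $P\cdot A[[x]]^r$, where
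\begin{equation}\label{eq:P}
P,\ x^nP^{-1}\in\Mat_{r\times r}(A[[x]]),\qquad\det P\in x^NA[[x]]^\times .
\end{equation}
Indeed, both $\det P$ and the characteristic polynomial of $x$ on the cokernel generate the Fitting ideal of the cokernel.

The $i\times i$ minors of any such $P$ are divisible by $x^{m_i}$. This is a closed condition on $\Gr$, and it holds at $k$-points by the computation with elementary divisors in \S\ref{subsec:local}. Since $\Gr$ is reduced, it holds identically.

Now fix a torsion-free $R$-module $M$ of rank one, with a basis over $k[[x]]$. Let $P_0$ be the matrix of $\xi$.

\begin{lemma}\label{lem:lattice}
Let $A$ be Artinian and $\chi\in B(A)$.
\begin{enumerate}
\item Flat deformations of $M$ over $R_\chi$, equipped with a lift of the basis, correspond to lifts $P$ of $P_0$ that satisfy \eqref{eq:P} and have characteristic polynomial $\chi$.
\item Let $P$ be such a matrix and $A'\to A$ a small extension. Every lift of its lattice to $\Gr(A')$ is the lattice of a lift $P'$ of $P$ whose characteristic polynomial lies in $B(A')$.
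\end{enumerate}
\end{lemma}

\begin{proof}
(1) A deformation is free over $A[[x]]$. After inverting $x$, it becomes free of rank one over $A((x))[\xi]/(\chi)$. So $\xi$ acts with characteristic polynomial $\chi$, and $\eta$ acts by $x^nP^{-1}$.

Conversely, $P$ and $x^nP^{-1}$ commute and are topologically nilpotent. They make $A[[x]]^r$ a module over $\Lambda_0\otimes A$. By Cayley--Hamilton and \eqref{eq:saturation}, it is an $R_\chi$-module.

(2) Let $\epsilon$ span the kernel of $A'\to A$. Lift the columns of $P$ to a basis $P''$ of the given lattice. By the divisibility of minors, the characteristic polynomial of $P''$ is admissible. It reduces to $\chi$, so it has the form $\chi'+\epsilon\psi$, with $\chi'\in B(A')$ and $\psi\in x^mk[[x]][\xi]_{<r}$. By \eqref{eq:m}, we have $\psi=\delta(Y)$ for some $Y\in\Mat_{r\times r}(k[[x]])$. The matrix $P'=P''(1-\epsilon Y)$ has the same lattice as $P''$, and has characteristic polynomial $\chi'$.
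\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:proofB}
Carry out the constructions above at each singular point $p$ of $C$. Let $\mathbf B$ be the completed product of the bases $B_p$.

The deformations of a reduced projective curve are smooth over the deformations of its completed local rings at the singular points \cite[Chapter ``Deformation Problems'']{Stacks}. With Grothendieck's existence theorem, this gives a projective deformation $\mathscr C\to\mathbf B$ of $C$ inducing the families $R_\chi$. Let $\mathscr Y=\overline{\Pic}{}^d_{\mathscr C/\mathbf B}$. Its closed fiber is $\J^d$.

\smallskip
\emph{Step 1: $\mathscr Y$ is Cohen--Macaulay.}
Let $\widehat{\mathscr Y}$ be the completion at a closed point. Choose bases of the completed stalks of the universal sheaf at the points $p$. By Lemma \ref{lem:lattice}(1), an Artinian point $y$ of $\widehat{\mathscr Y}$ gives lattices $L_p(y)$ in $\Gr_p$. Let $\Gamma_p$ be the algebraic group $\mathrm{GL}_r(k[x]/x^n)$, which acts on $\Gr_p$. We claim that the map of completions
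\[
\widehat{\mathscr Y}\times\prod_p\widehat\Gamma_p\longrightarrow\prod_p\widehat{\Gr}_p,\qquad (y,(\gamma_p))\mapsto(\gamma_pL_p(y)),
\]
is formally smooth.

Take an $A$-point of the source, a small extension $A'\to A$, and lifts $L'_p$ of the lattices $\gamma_pL_p(y)$. Lift each $\gamma_p$ to some $\gamma'_p$. Lemma \ref{lem:lattice} gives a lift of the point of $\mathbf B$, and lifts of the local modules and their bases, with lattices $(\gamma'_p)^{-1}L'_p$.

If there are singular points, their complement is affine. There the sheaf is invertible, so it lifts. On the punctured formal neighborhoods, the gluing maps are isomorphisms of free modules, so they lift as well. Formal gluing now gives a lift $y'$ of $y$ with the prescribed local modules. The two bases of each local module differ by a matrix that reduces to the identity over $A$. We absorb this matrix into $\gamma'_p$. This proves the claim, and Step 1 follows because each $\Gr_p$ is Cohen--Macaulay.

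\smallskip
\emph{Step 2: $\mathscr Y\to\mathbf B$ is flat of relative dimension $g$.}
The scheme $\mathscr Y$ is connected by Lemma \ref{lem:connected}. It is Cohen--Macaulay and proper over a complete local ring, so it has the same dimension at all closed points. At an invertible sheaf, this dimension is $\dim\mathbf B+g$. The closed fiber has dimension at most $g$ by Lemma \ref{lem:dim}, and $\mathbf B$ is regular. Miracle flatness applies.

\smallskip
\emph{Step 3: the dualizing sheaf is trivial.}
Let $\mathscr Y^\circ\subset\mathscr Y$ be the locus of invertible sheaves. Its complement is empty over smooth curves. It is nowhere dense in the fibers over locally planar curves, since these fibers are irreducible \cite{AIK}. By flatness and Lemma \ref{lem:codim}, the complement has codimension at least two.

The scheme $\mathscr Y^\circ$ is isomorphic to a smooth group scheme over the local scheme $\mathbf B$. So $\omega_{\mathscr Y/\mathbf B}$ is trivial on $\mathscr Y^\circ$. Both $\omega_{\mathscr Y/\mathbf B}$ and $\sO_{\mathscr Y}$ are maximal Cohen--Macaulay, so the trivialization extends to $\mathscr Y$. Restricting to the closed fiber shows that $\J^d$ is Gorenstein with trivial dualizing sheaf.

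The remaining assertions follow from Proposition \ref{prop:CY} and \cite[Corollary 6.6]{KS}. \qed

\section{Curves with smooth branches}\label{sec:branches}

Assume that all branches of $C$ are smooth. Let $Y=\J^d$, and let $\Perf(Y)=\langle\cA,\cB\rangle$. A nontrivial decomposition remains nontrivial after a field extension \cite{Kuz}, so we may assume that $k$ is uncountable.

Let $\nu\colon\widetilde C\to C$ be the normalization, and let $p_1,\dots,p_l$ be the points above the singularities. Let $O\subset Y$ be the locus of sheaves $\nu_*N$ with $N$ invertible. It is a single $G$-orbit, and it is the bijective image of a component $\widetilde O$ of $\Pic_{\widetilde C}$.

\subsection{A torus action on a line bundle}
Choose a rational function $\varphi$ on $\widetilde C$ whose values $\varphi(p_i)$ lie in $k^\times$ and are multiplicatively independent. Put $D=\operatorname{div}\varphi=\sum n_qq$ and $\sP=\sP_D$. Since $\deg D=0$, the fiber of $\sP$ at $M$ is canonically $\bigotimes_q(M|_q)^{\otimes n_q}$. Let $Y^\times$ be the complement of the zero section in $\sP$, and let $O^\times$ be its part over $O$.

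For a line bundle $N$ on $\widetilde C$, choose a rational section $\sigma$ whose divisor is disjoint from $D$, and set
\[
\tau_N=\varphi(\operatorname{div}\sigma)^{-1}\bigotimes_q\sigma(q)^{\otimes n_q}.
\]
By Weil reciprocity, $\tau_N$ does not depend on $\sigma$. It is multiplicative in $N$. For points $w=c\,\tau_N$ and $w'=c'\tau_{N'}$ of $O^\times$, we write $w'/w=c'/c$.

The group $G(k)$ acts on $Y^\times$ by
\[
L\cdot(M,w)=(M\otimes L,\ w\otimes\tau_{\nu^*L}).
\]
Together with scalars, this action is transitive on $O^\times$ and preserves the ratios $w'/w$.

Let $\mathbb G_m$ act on the completed total ring of fractions at each singular point, with weight $i$ on the branch $p_i$. Applying $s\in k^\times$ to the stalks of $\sO_C$ gives a line bundle $L_s$. It equals $\sO_C$ on $C^{\mathrm{sm}}$, and $\nu^*L_s=\sO_{\widetilde C}$. In particular, $L_s$ fixes $O^\times$ pointwise.

\begin{lemma}\label{lem:limits}
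For $w\in Y^\times\setminus O^\times$, the orbit $s\mapsto L_s\cdot w$ has limits $w_0,w_\infty\in O^\times$ at $0$ and $\infty$. Their ratio $w_\infty/w_0$ has infinite order.
\end{lemma}

\begin{proof}
Let $w$ lie over $M$. The sheaf $M$ lies between two $\nu_*\sO_{\widetilde C}$-modules $M'\subset M''$ that agree with it on $C^{\mathrm{sm}}$. The sheaves $M\otimes L_s$ form an orbit of a linear $\mathbb G_m$-action on a Grassmannian of $M''/M'$.

A fixed $\sO_C$-submodule is, at each singular point, a direct sum over the branches. Since the branches are smooth, it has the form $\nu_*N$. So $M$ is not fixed, and its orbit has two distinct limits $\nu_*N_0$ and $\nu_*N_\infty$ in the Grassmannian. Thus $N_\infty=N_0(E)$, for a nonzero divisor $E$ supported on the $p_i$.

The resulting family over $\mathbb P^1$ is constant on $C^{\mathrm{sm}}$. This trivializes the pullback of $\sP$, and $L_s\cdot w$ is a constant section. So the limits exist. Using the same $\sigma$ for $N_0$ and $N_\infty$ gives $w_\infty/w_0=\varphi(E)$. This has infinite order by the choice of $\varphi$.
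\end{proof}

\subsection{The projection kernel}
Base change \cite{Kuz} gives a decomposition $\Dqc(Y\times Y)=\langle\widehat\cA,\widehat\cB\rangle$. Its components are generated under colimits by $\Perf(Y)\boxtimes\cA$ and $\Perf(Y)\boxtimes\cB$. Let $\sK\to\sO_\Delta$ be the $\widehat\cB$-component of the diagonal. Its integral functor $\Phi$ is the projection onto $\cB$. We record three properties.

First, $\sK\in\Db(Y\times Y)$. To see this, embed the first factor in a projective space. By Beilinson's resolution, the pushforward of $\sK$ is a finite extension of shifts of the perfect complexes $\Omega^i(i)\boxtimes\Phi(\sO(-i))$.

Second, by Lemma \ref{lem:rigid}, tensoring with any $\sP_{D'}^{-1}\boxtimes\sP_{D'}$ preserves $\widehat\cA$, $\widehat\cB$ and $\sO_\Delta$. So there is a unique isomorphism
\begin{equation}\label{eq:theta}
\sK\otimes(\sP_{D'}^{-1}\boxtimes\sP_{D'})\xrightarrow{\ \sim\ }\sK
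\end{equation}
compatible with the maps to $\sO_\Delta$. For $D'=D$ we call it $\theta$. The diagonal action of $G(k)$ also preserves the decomposition. By uniqueness, it preserves the pair $(\sK,\theta)$.

Third, the map $\sK\to\sO_\Delta$ induces an isomorphism $\sK\circ\sK\simeq\sK$. Indeed, applying $\Phi$ in the second variable is the identity on $\widehat\cB$, as one checks on generators. By uniqueness, $\theta\circ\theta$ corresponds to $\theta$ under this isomorphism.

On $Y^\times\times Y^\times$, the isomorphism $\theta$ becomes an automorphism of the pullback of $\sK$. Write $w\rightsquigarrow w'$ if $(w,w')$ lies in the support of the cone of $\theta-1$. This is a closed relation. It is invariant under the diagonal actions of $G(k)$ and of scalars.

Let $w,w'$ lie over $y,y'$. By Nakayama's lemma, $w\rightsquigarrow w'$ means that $1$ is an eigenvalue of $\theta_{w,w'}$ on the cohomology of the derived fiber $\sK_{y,y'}$. Rescaling gives $\theta_{cw,c'w'}=(c'/c)\,\theta_{w,w'}$. Hence, for fixed $w$, the points $w'$ with $w\rightsquigarrow w'$ project onto $\Supp\sK\cap(y\times Y)$.

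\begin{lemma}\label{lem:relation}
\begin{enumerate}
\item For each $w$, only finitely many $w'\in O^\times$ satisfy $w\rightsquigarrow w'$.
\item If the set $\{w'\in Y^\times\mid w\rightsquigarrow w'\rightsquigarrow w''\}$ is finite and nonempty, then $w\rightsquigarrow w''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By autoduality of the Jacobian of $\widetilde C$, the pullbacks of the bundles $\sP_{D'}$ exhaust $\Pic^0(\widetilde O)$. By \eqref{eq:theta}, the ordinary pullback to $y\times\widetilde O$ of each cohomology sheaf of $\sK$ is invariant under tensoring with this group.

Such a coherent sheaf has finite support. Otherwise, pull it back to the normalization of a curve in its support, remove the torsion, and take determinants. This would show that $\Pic^0(\widetilde O)$ has finite image in the Picard group of that curve, which is impossible.

So only finitely many $y'\in O$ occur. Over each of them, the possible $w'$ form a closed subset of $k^\times$. This subset corresponds to a countable set of eigenvalues, so it is finite.

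(2) Let $w,w''$ lie over $y,y''$, and put
\[
\mathscr G=\sK|_{y\times Y}\otimes\sK|_{Y\times y''}\in\Dm(Y).
\]
The points $w$ and $w''$ make $\theta\otimes\theta$ an automorphism of $\mathscr G$. Let $\mathscr G'$ be the cone of $\theta\otimes\theta-1$.

The eigenvalues on a tensor product are the products of eigenvalues. So the derived fiber of $\mathscr G'$ at $y'$ is nonzero exactly when some $w'$ over $y'$ satisfies $w\rightsquigarrow w'\rightsquigarrow w''$. By hypothesis, $\mathscr G'$ is nonzero with finite support, and hence $\mathbb R\Gamma(Y,\mathscr G')\ne0$. Since $\sK\circ\sK\simeq\sK$, this complex is the cone of $\theta_{w,w''}-1$ on $\sK_{y,y''}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{subsec:proofC}
For $w\in O^\times$, let
\[
\Sigma=\{w'/w\mid w'\in O^\times,\ w\rightsquigarrow w'\}\subset k^\times .
\]
This set is finite by Lemma \ref{lem:relation}(1), and it does not depend on $w$ by invariance. Choose a homomorphism $h\colon\langle\Sigma\rangle\to\mathbb R$ whose kernel is the torsion subgroup.

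We claim that $w\rightsquigarrow w'$ with $w\in O^\times$ forces $w'\in O^\times$. Suppose not. Since $L_s$ fixes $w$ and the relation is closed, $w$ is related to both limits of the orbit of $w'$. By Lemma \ref{lem:limits}, $h(\Sigma)$ has at least two elements. Replacing $h$ by $-h$ if necessary, we may assume that
\[
\mu=\max h(\Sigma)>0.
\]
Choose $w\rightsquigarrow w_1\rightsquigarrow w_2$ in $O^\times$ with $h(w_1/w)=h(w_2/w_1)=\mu$. Consider
\[
Z=\{z\in Y^\times\mid w\rightsquigarrow z\rightsquigarrow w_2\}.
\]
This set is closed, invariant under the $L_s$, and contains $w_1$.

For $z\in Z\cap O^\times$, the numbers $h(z/w)$ and $h(w_2/z)$ are at most $\mu$, and their sum is $2\mu$. So $h(z/w)=\mu$. By Lemma \ref{lem:limits}, a point of $Z\setminus O^\times$ would give two points of $Z\cap O^\times$ with different values of $h(z/w)$. Hence $Z\subset O^\times$, and $Z$ is finite by Lemma \ref{lem:relation}(1). Now Lemma \ref{lem:relation}(2) gives $w\rightsquigarrow w_2$. Thus $2\mu\in h(\Sigma)$, which contradicts the definition of $\mu$. This proves the claim.

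By the claim and Lemma \ref{lem:relation}(1), the set $\Supp\sK\cap(y\times Y)$ is finite for every $y\in O$. So $b_y=\Phi(\kappa_y)$ has finite support, and Lemma \ref{lem:isolated} gives $W\cap O=\emptyset$.

On the other hand, $W$ is closed, and it is $G$-invariant by Lemma \ref{lem:rigid}. If it were nonempty, it would meet $O$ by Lemma \ref{lem:limits}. Therefore $W=\emptyset$. Since $Y$ is connected, $\Perf(Y)$ is indecomposable. The statement for $\Db(Y)$ follows from \cite[Corollary 6.6]{KS}. \qed

\end{document}
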